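\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ehk}{e_{HK}}
\numberwithin{equation}{section}

\begin{document}
\title[Hilbert-Kunz multiplicity and flags]{Hilbert-Kunz multiplicity and flags on finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives an elementary proof of Trivedi's theorem that the
Hilbert-Kunz (HK) multiplicities of the reductions mod $p$ of a two
dimensional graded domain converge.

As a first case, take an absolutely irreducible form $f\in\Z[x,y,z]$. The HK
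multiplicity of ${\mathbb F}_p[x,y,z]/(f)$ need not be constant for large
$p$. Does it have a limit? Trivedi [T2, Theorem~2.4] proved that it does.
The theorem covers every standard graded two dimensional domain in
characteristic $0$, normal or not, every homogeneous ideal of finite
colength, and every model over a finitely generated $\Z$-algebra. We prove
it in the same generality (Theorem~\ref{main}).

The proof in [T2] starts from the formula of [B1] and [T1], which expresses
the HK multiplicity through the strongly semistable Harder-Narasimhan (HN)
filtration [L] of a syzygy bundle. It then follows the HN filtration
through successive Frobenius pull backs, using Shepherd-Barron's bound [SB]
on their instability and the openness of semistability [Ma]. The later
treatment by Brenner, Li and Miller [BLM], for a fixed Frobenius exponent,
relies on the slope estimates of [T2].

Our proof that the limit exists uses none of these results, nor the notion
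of semistability. Its tool is the Riemann-Roch theorem, and it has three
steps.
\begin{enumerate}
\item On a suitable finite cover of the curve, a vector bundle has a
filtration by line bundles whose normalized degrees decrease, up to a
prescribed error $\eps$ (Lemma~\ref{flag}).
\item In characteristic $p$, these degrees for the syzygy bundle determine
the HK multiplicity up to a fixed multiple of $\eps$
(Proposition~\ref{count}). The reason is that Frobenius just raises each
line bundle to its $p$th power.
\item A cover and a filtration chosen in characteristic $0$ specialize to
almost all fibres, with the same degrees (Lemma~\ref{spread}).
\end{enumerate}
Cauchy's criterion then gives the limit. The same filtrations also give its
value, and the convergence of normalized HN slopes proved in
[T2, Proposition~2.2] (see Proposition~\ref{slopes}).

Step (1) is not a new fact, although we prove it in full. It is a form of
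the absolute Siegel lemma of Roy and Thunder [RT], from whom we take the
idea of factoring a section of a symmetric power in rank two. The induction
on the rank imitates the lattice reduction of Hermite and
Korkine-Zolotarev. Step (1) also follows from the results of Parameswaran
and Subramanian [PS, Section~4], which rest on the semistability of
associated bundles. Counting colengths by the syzygy sequence, as in step
(2), is the method of [B1] and [T1]. What we have not seen elsewhere is the
use of these filtrations to compare different characteristics.

\section{The HK multiplicity in terms of a flag on a finite cover}

In this section $k$ is an algebraically closed field, of any characteristic
unless we say otherwise. A {\em curve} is nonsingular, connected and
projective over $k$. A {\em cover} is a finite morphism of curves. A
{\em subbundle} has locally free quotient. For a real number $c$ we put
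$c^+=\max(c,0)$.

\begin{notation}
Let $V\neq 0$ be a vector bundle on a curve $X$. For a cover $Y\to X$ we
write $V_Y$ for the pull back of $V$. For a line bundle $L$ on $Y$ we put
$$\deg_XL=\frac{\deg L}{\deg(Y/X)},$$
a number which is unchanged by pull back to a further cover. Let
$$\nu(V)=\sup\{\deg_XL\mid Y\to X \mbox{ a cover, } L\subset V_Y
\mbox{ a line subbundle}\}.$$
This is finite. Indeed $V$ embeds in a direct sum of copies of some line
bundle $N$, so every such $L$ has a nonzero map to $N_Y$, and
$\nu(V)\leq\deg N$.
\end{notation}

\begin{defn}
Let $V$ have rank $r$, and let $\eps\geq 0$. An {\em $\eps$-flag} of $V$
consists of a cover $Y\to X$ and a filtration
$$0=V_0\subset V_1\subset\cdots\subset V_r=V_Y$$
whose quotients $L_i=V_i/V_{i-1}$ are line bundles, such that the numbers
$a_i=\deg_XL_i$ satisfy
$$a_j\leq a_i+\eps\quad\mbox{whenever } i<j.$$
We call $a_1,\ldots,a_r$ the {\em slopes} of the flag.
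\end{defn}

\begin{lemma}\label{two}
If $W$ is a vector bundle of rank $2$ on a curve $X$, then
$\nu(W)\geq\frac12\deg W$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $X$, let $\mu=\frac12\deg W$, and let $n>0$ be
even. The bundle $\Sym^nW$ has rank $n+1$ and degree $(n+1)n\mu$. If $M$ is
a line bundle of degree $n\mu-g$, Riemann-Roch gives
$\chi(M^{-1}\otimes\Sym^nW)=n+1>0$. So $M$ embeds in $\Sym^nW$.

At the generic point, $M$ is spanned by a binary form of degree $n$ over
$k(X)$. Choose a cover $Y\to X$ such that this form is a product
$w_1\cdots w_n$ of linear forms over $k(Y)$. Let $N_i\subset W_Y$ be the
line subbundle spanned generically by $w_i$. A product of nonzero linear
forms is nonzero, so the multiplication map
$$N_1\otimes\cdots\otimes N_n\longrightarrow\Sym^nW_Y$$
is injective on every fibre. Its image is thus a subbundle with the same
generic fibre as $M_Y$, and therefore contains $M_Y$. Hence
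$$n\,\nu(W)\geq\sum_i\deg_XN_i\geq\deg M=n\mu-g.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{flag}
Every vector bundle $V\neq0$ on a curve $X$ has an $\eps$-flag, for every
$\eps>0$.
\end{lemma}

\begin{proof}
Since $\eps$ may be replaced by $\eps/r$, it suffices to obtain
$a_{i+1}\leq a_i+\eps$ for all $i<r$. We use induction on the rank $r$, the
case $r=1$ being trivial.

Choose a cover $X'\to X$ and a line subbundle $L\subset V_{X'}$ with
$\deg_XL\geq\nu(V)-\eps/2$. Apply the induction hypothesis to $V_{X'}/L$
and take inverse images. This gives a cover $Y\to X'$ and a filtration of
$V_Y$ with line bundle quotients, in which $V_1=L_Y$. We have
$a_{i+1}\leq a_i+\eps$ for $i\geq2$, because passing from $\deg_{X'}$ to
$\deg_X$ only divides the error by $\deg(X'/X)$.

A line subbundle of a pull back of $V_2$ is also a line subbundle of a pull
back of $V$. So Lemma~\ref{two}, applied to $V_2$ on $Y$, gives
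$$\frac{a_1+a_2}{2}\leq\frac{\nu(V_2)}{\deg(Y/X)}\leq\nu(V)\leq
a_1+\frac{\eps}{2}.$$
Thus $a_2\leq a_1+\eps$ as well.
\end{proof}

\begin{lemma}\label{sections}
Let $0=E_0\subset\cdots\subset E_r=E$ be a filtration of a vector bundle on
a curve of genus $g$, with line bundle quotients of degrees
$c_1,\ldots,c_r$. Suppose that $\eta\geq0$ and that $c_j\leq c_i+\eta$
whenever $i<j$. Then
$$\Big|h^0(E)-\sum_ic_i^+\Big|\leq r(\eta+g+1).$$
\end{lemma}

\begin{proof}
A line bundle of degree $c$ has $h^0\leq c^++1$, so
$h^0(E)\leq\sum c_i^++r$. The lower bound is trivial if no $c_i$ is
positive. Otherwise let $j$ be the last index with $c_j>0$. For $i\leq j$
we have $c_i\geq-\eta$, and so $c_i\geq c_i^+-\eta$. By Riemann-Roch,
\[h^0(E)\geq h^0(E_j)\geq\sum_{i\leq j}(c_i+1-g)\geq
\sum_ic_i^+-r(\eta+g).\qedhere\]
\end{proof}

\begin{notation}\label{syz}
Let $R$ be a standard graded two dimensional domain over $k$. Let
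$I=(f_0,\ldots,f_r)$ be an ideal of finite colength, with $f_i\in R_{d_i}$
and $d_i\geq1$. Let $X$ be the normalization of $\Proj R$, and put
$$d=\deg\sO_X(1),\qquad D=d_0+\cdots+d_r.$$
The {\em syzygy bundle} $V$, of rank $r$ and degree $-dD$, is defined by
the exact sequence
\begin{equation}\label{seq}
0\longrightarrow V\longrightarrow\bigoplus_{i=0}^r\sO_X(-d_i)
\xrightarrow{(f_0,\ldots,f_r)}\sO_X\longrightarrow0.
\end{equation}
For real numbers $a_1,\ldots,a_r$ we put
$$\Phi(a_1,\ldots,a_r)=\frac1{2d}\sum_{i=1}^ra_i^2-
\frac d2\sum_{i=0}^rd_i^2.$$
In characteristic $p>0$ we write $F$ for the absolute Frobenius map,
$q=p^e$ and $I^{[q]}=(f_0^q,\ldots,f_r^q)$. The HK multiplicity [Mo] is
$\ehk(R,I)=\lim_{q\to\infty}\ell(R/I^{[q]})/q^2$.
\end{notation}

The bound in the next statement involves neither $p$ nor the cover.

\begin{proposition}\label{count}
In Notation~\ref{syz}, let $k$ have characteristic $p>0$. If $V$ has an
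$\eps$-flag with slopes $a_1,\ldots,a_r$, where $0\leq\eps\leq1$, then
$$|\ehk(R,I)-\Phi(a_1,\ldots,a_r)|\leq rD\eps.$$
\end{proposition}

\begin{proof}
Let $Y\to X$ be the cover carrying the flag, $\delta$ its degree, and $g$
the genus of $Y$. The line bundle $L_1$ has a nonzero map to some
$\sO_Y(-d_i)$. So $a_1\leq-1$, and hence every $a_i\leq0$. As
$\sum a_i=-dD$, we get
\begin{equation}\label{range}
-dD\leq a_i\leq0\quad\mbox{for all } i.
\end{equation}

The map $Y\to\Proj R$ is finite of degree $\delta$, so
$S=\bigoplus_{m\geq0}H^0(Y,\sO_Y(m))$ is a finitely generated $R$-module of
rank $\delta$. There are therefore maps $R^\delta\to S$ and $S\to R^\delta$
whose cokernels have dimension at most $1$. Modulo
$I^{[q]}\supseteq I^{(r+1)q}$ these cokernels have length $O(q)$. Hence
\begin{equation}\label{rank}
\ell(S/I^{[q]}S)=\delta\,\ell(R/I^{[q]})+O(q).
\end{equation}

Pull (\ref{seq}) back to $Y$, apply $F^{e*}$ and twist by $m$. With
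$E=(F^{e*}V_Y)(m)$, we get the exact sequence
$$0\longrightarrow E\longrightarrow\bigoplus_i\sO_Y(m-qd_i)
\xrightarrow{(f_0^q,\ldots,f_r^q)}\sO_Y(m)\longrightarrow0.$$
So $(S/I^{[q]}S)_m$ embeds in $H^1(E)$, and its dimension is
$$\ell_m=h^0(\sO_Y(m))-\sum_ih^0(\sO_Y(m-qd_i))+h^0(E).$$
The flag induces a filtration of $E$ with quotients $L_i^{\otimes q}(m)$,
of degrees $\delta(qa_i+dm)$. If $m\geq qD+2g$, these degrees are at least
$2g$ by (\ref{range}), so that $H^1(E)=0$ and $\ell_m=0$.

Now apply Lemma~\ref{sections} to $E$ with $\eta=\delta q\eps$, and to each
of the $r+2$ line bundles in the formula for $\ell_m$ with $\eta=0$. For
every $m\geq0$ we obtain
$$|\ell_m-\delta q\,\varphi(m/q)|\leq r\delta q\eps+(2r+2)(g+1),$$
where
$$\varphi(t)=d\Big(t-\sum_{i=0}^r(t-d_i)^++\sum_{i=1}^r(t+a_i/d)^+\Big).$$
Sum over $0\leq m<qD+2g$, divide by $\delta q^2$, and let $q\to\infty$. By
(\ref{rank}), the result is $|\ehk(R,I)-\int_0^D\varphi|\leq rD\eps$.
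Finally, by (\ref{range}),
$$\int_0^D\varphi=\frac d2\Big(D^2-\sum_{i=0}^r(D-d_i)^2+
\sum_{i=1}^r(D+a_i/d)^2\Big).$$
Since $\sum d_i=D=-\sum a_i/d$, this equals $\Phi(a_1,\ldots,a_r)$.
\end{proof}

\section{Applications}

We now let the characteristic vary.

\begin{notation}\label{family}
Let $A$ be a finitely generated $\Z$-algebra which is a domain of
characteristic $0$. Let $Q(A)$ be its fraction field and $s_0$ the generic
point of $\Spec A$. For any point $s\in\Spec A$, a subscript $s$ denotes
base change to the algebraic closure of the residue field $k(s)$.

For real numbers $c_s$ indexed by closed points, $\lim_{s\to s_0}c_s=c$
means that, for every $\eps>0$, we have $|c_s-c|\leq\eps$ at all closed
points of some dense open set. (Remark~\ref{largep} treats limits as
$p\to\infty$.)

Let $X_A\to\Spec A$ be a smooth projective morphism whose geometric fibres
are connected curves, and let $V_A$ be a vector bundle of rank $r$ on
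$X_A$.
\end{notation}

\begin{lemma}\label{spread}
Suppose that $V_{s_0}$ has an $\eps$-flag with slopes $a_1,\ldots,a_r$ on a
cover of degree $\delta$. Then the same is true of $V_s$, for all $s$ in a
dense open subset of $\Spec A$.
\end{lemma}

\begin{proof}
The cover and the flag are defined over a finite extension of $Q(A)$. Write
this field as $A'\otimes_AQ(A)$, where $A'\supseteq A$ is a domain finite
over $A$. After inverting a nonzero element of $A$, the data spread out
over $A'$ (see [EGA, \S\S8, 9, 11.2, 17.7]). That is, we have a smooth
projective family $Y_{A'}$ of geometrically connected curves, a finite flat
map $Y_{A'}\to X_A\otimes_AA'$ of degree $\delta$, and a filtration of the
pull back of $V_A$ with invertible quotients. The degree of each quotient
is the same on all fibres. Every point of $\Spec A$ lies under a point of
$\Spec A'$, with finite residue field extension, and the geometric fibre at
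that point is the required flag.
\end{proof}

For the existence of the limit, the reader can go directly to
Theorem~\ref{main}. The next proposition serves to compute the limit and to
recover [T2, Proposition~2.2].

For a bundle $E$ of rank $r$ on a curve, let
$\mu_1(E)\geq\cdots\geq\mu_r(E)$ be the slopes of the quotients of its HN
filtration [HN], each repeated as often as the rank of the quotient. We use
three standard facts:
\begin{enumerate}
\item[(a)] if $E$ has a nonzero map to a line bundle $L$, then
$\mu_r(E)\leq\deg L$;
\item[(b)] $\mu_{r+1-i}(E^\vee)=-\mu_i(E)$;
\item[(c)] pull back by a separable cover of degree $\delta$ preserves
semistability [Mi, Proposition~3.2], and so multiplies each $\mu_i$ by
$\delta$.
\end{enumerate}

\begin{proposition}\label{slopes}
In Notation~\ref{family}, let $a_1,\ldots,a_r$ be the slopes of an
$\eps$-flag of $V_{s_0}$. Then there is a dense open set
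$U\subseteq\Spec A$ such that, for all $s\in U$ and all $i$,
\begin{enumerate}
\item $|\mu_i(V_s)-a_i|\leq\eps$;
\item $|p^{-e}\mu_i(F^{e*}V_s)-a_i|\leq\eps$ for all $e\geq0$, if $k(s)$
has characteristic $p>0$.
\end{enumerate}
Consequently, for every integer $m\geq0$ and every choice of exponents
$e=e(s)\geq0$,
$$\lim_{s\to s_0}\sum_i\big(p^{-e}\mu_i(F^{e*}V_s)\big)^m=
\sum_i\mu_i(V_{s_0})^m.$$
\end{proposition}

\begin{proof}
We begin with a statement about a single curve.

\smallskip
\noindent{\bf Claim}. Under the hypotheses of Lemma~\ref{sections},
$|\mu_i(E)-c_i|\leq\eta$ for all $i$.
\smallskip

Let $G$ be the first term of the HN filtration of $E$ having rank at least
$i$. Its smallest HN slope is $\mu_i(E)$. Let $j$ be the least index with
$G\subseteq E_j$. Then $j\geq i$, and the map $G\to E_j/E_{j-1}$ is
nonzero. By (a), $\mu_i(E)\leq c_j\leq c_i+\eta$. The dual filtration of
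$E^\vee$ has degrees $-c_r,\ldots,-c_1$ and satisfies the same hypotheses,
so (b) gives $-\mu_i(E)\leq-c_i+\eta$. The claim follows.

Take $U$ as in Lemma~\ref{spread}, and shrink it so that $\delta$ is
invertible on it. For $s\in U$ the cover of $X_s$ is then separable. By
(c), statement (1) is the claim for the flag of $V_s$, with
$\eta=\delta\eps$. Statement (2) is the claim for the pull back of this
flag by $F^e$, with $\eta=p^e\delta\eps$. Since $s_0\in U$, we obtain
$$|p^{-e}\mu_i(F^{e*}V_s)-\mu_i(V_{s_0})|\leq2\eps$$
for all closed $s\in U$ and all $e$. By Lemma~\ref{flag} we may take $\eps$
arbitrarily small, which gives the last assertion.
\end{proof}

The two parts of [T2, Proposition~2.2] are the case of constant $e$, and
the case where $e(s)$ is so large that the HN quotients of $F^{e*}V_s$ are
strongly semistable.

Now let $k$ be algebraically closed of characteristic $0$. Let $R$ be a
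finitely generated graded $k$-algebra and $I$ a homogeneous ideal. A
{\em spread} $(A,R_A,I_A)$ of $(R,I)$ consists of a finitely generated
$\Z$-algebra $A\subset k$, a finitely generated graded $A$-algebra $R_A$
with $R_A\otimes_Ak=R$, and a homogeneous ideal $I_A\subseteq R_A$ with
$I_AR=I$. We put $I_s=I_AR_s$. Colengths are unchanged by extension of the
ground field, so it makes no difference to $\ehk(R_s,I_s)$ whether the
fibre is taken over $k(s)$ or over its algebraic closure.

\begin{thm}\label{main}
Suppose that $R$ is a standard graded domain of dimension two and that $I$
has finite colength. Then, for every spread of $(R,I)$, the limit
$$\lim_{s\to s_0}\ehk(R_s,I_s)$$
over the closed points of $\Spec A$ exists.
\end{thm}

\begin{proof}
We may assume that $I\neq R$, and we are free to invert a nonzero element
of $A$. The normalization of $\Proj(R_A\otimes_AQ(A))$ is smooth and
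geometrically connected, since $Q(A)$ has characteristic $0$ and $R$ is a
domain. Spreading it out, we may assume that there are a family $X_A$ as in
Notation~\ref{family} and a finite map $X_A\to\Proj R_A$ with the following
properties. The algebra $R_A$ is standard graded over $A$, and $I_A$ has
homogeneous generators $f_0,\ldots,f_r$ of degrees $d_i\geq1$. For every
$s$, the ring $R_s$ is a two dimensional domain, $I_s$ has finite colength,
and $X_s$ is the normalization of $\Proj R_s$. The sequence (\ref{seq}) on
$X_A$ then defines a vector bundle $V_A$ whose fibres $V_s$ are the syzygy
bundles. The numbers $r$, $d$, $D$ and the function $\Phi$ do not depend on
$s$.

For each $0<\eps\leq1$ choose an $\eps$-flag of $V_{s_0}$, by
Lemma~\ref{flag}. Let $\Phi_\eps$ be the value of $\Phi$ at its slopes. By
Lemma~\ref{spread} and Proposition~\ref{count},
$$|\ehk(R_s,I_s)-\Phi_\eps|\leq rD\eps$$
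at all closed points of a dense open set $U_\eps$. Any two of these open
sets have a closed point in common, so
$|\Phi_\eps-\Phi_{\eps'}|\leq rD(\eps+\eps')$. Thus $\Phi_\eps$ tends to a
number $c$ as $\eps\to0$, and $|\ehk(R_s,I_s)-c|\leq2rD\eps$ at all closed
points of $U_\eps$.
\end{proof}

\begin{remark}
By Proposition~\ref{slopes}(1) at $s=s_0$, the slopes of the chosen flags
tend to the HN slopes of $V_{s_0}$. So the limit is the rational number
\begin{equation}\label{value}
c=\frac1{2d}\sum_{i=1}^r\mu_i(V_{s_0})^2-\frac d2\sum_{i=0}^rd_i^2.
\end{equation}
For normal $R$ this is Brenner's HK multiplicity in characteristic $0$
[B2], in agreement with [T2].
\end{remark}

\begin{remark}\label{largep}
There is a single dense open set $U_0$ on whose closed points
$\ehk(R_s,I_s)\to c$ uniformly as the characteristic of $k(s)$ tends to
$\infty$. This follows by a standard Noetherian argument (compare
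[TT, Lemma~2.4]).

HN slopes have denominators at most $r$, so two distinct ones differ by at
least $1/r^2$. Hence Proposition~\ref{slopes}(1), with $2\eps<1/r^2$, gives
a dense affine open set $U_0$ on which every $\mu_i(V_s)$ is constant.
Given $\eta>0$, let $B$ be the set of closed points of $U_0$ with
$|\ehk(R_s,I_s)-c|>\eta$. Let $Z$ be an irreducible component of the
closure of $B$ in $U_0$, with its reduced structure. Then $B\cap Z$ is
dense in $Z$. If the generic point of $Z$ had characteristic $0$,
Theorem~\ref{main} would apply to the family over $Z$, with the same limit
$c$ by (\ref{value}). A dense open subset of $Z$ would then miss $B$, which
is impossible. So each of the finitely many components lies over one prime,
and only finitely many characteristics occur in $B$.

The same argument applies to the limits in Proposition~\ref{slopes}. It
does not give a rate of convergence, whereas the estimates inside the proof
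in [T2] give the rate $O(1/p)$.
\end{remark}

\begin{remark}
One cannot take $\eps=0$ in Lemma~\ref{flag}. For the Fermat quartic
$x^4+y^4+z^4$ and the ideal $(x,y,z)$, an example of Monsky (see
[BLM, Section~3]), the HK multiplicity is
$$3\quad\mbox{if } p\equiv\pm1\pmod 8,\qquad
3+\frac1{p^2}\quad\mbox{if } p\equiv\pm3\pmod 8.$$
If the syzygy bundle had a $0$-flag in characteristic $0$, then
Lemma~\ref{spread} and Proposition~\ref{count} would make these numbers
constant for large $p$.
\end{remark}

\end{document}
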